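# Hodgkin's theorem from an open cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the K-theory of a compact, simply connected Lie group is the exterior algebra on its fundamental representations. An explicit cover of the group by rank + 1 open sets gives an identity in $K^*(G\times G)$. Integrating this identity over one factor proves generation and torsion-freeness at once. The proof uses only ordinary K-theory and textbook Lie theory.

## 1. Introduction

Let $G$ be a compact, connected, simply connected Lie group of rank $n$. Its fundamental representations $\rho_i\colon G\to U(N_i)$ define classes $\beta_i=[\rho_i]\in K^1(G)$.

**Theorem (Hodgkin [H1]).** *As a $\mathbb Z/2$-graded ring, $K^*(G)$ is the exterior algebra $\Lambda_{\mathbb Z}(\beta_1,\dots,\beta_n)$.*

### Previous proofs

The hard part has been to show that $K^*(G)$ has no torsion.

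- Hodgkin's original proof uses the classification of simple groups. Araki [Ar] gave a uniform proof of torsion-freeness using Hopf structures on K-theory.
- Atiyah [A1] gave a short proof of the theorem *modulo torsion*, by computing the Chern character of $\beta_1\cdots\beta_n$.
- The theorem follows quickly from Hodgkin's equivariant Künneth spectral sequence [H2]. See [JRT, §1.3] and Carlson's one-page argument [C]. The work then lies in constructing that spectral sequence and proving its convergence [H2, Sn, M], which uses the Pittie–Steinberg theorem that $R(T)$ is free over $R(G)$ [P, St].
- Baraglia and Hekmati [BH] avoid the Künneth spectral sequence. They use T-duality in twisted K-theory, a twisted Atiyah–Hirzebruch spectral sequence with a convolution product, the Pittie–Steinberg theorem, and the isomorphism $K(G/T)\cong R(T)\otimes_{R(G)}\mathbb Z$.

### What is new

We prove directly that, for every $x\in K^*(G)$,

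$$
(x\times 1-1\times x)\prod_{i=1}^n(1\times\beta_i-\beta_i\times 1)=0\quad\text{in }K^*(G\times G). \tag{1}
$$

The identity holds integrally, and its proof (§3) takes half a page. Together with Atiyah's calculation, which we reprove in §4, it gives the whole theorem in a few lines (§5). To my knowledge, this proof of (1) and the resulting proof of torsion-freeness are new.

The argument uses no spectral sequence, homological algebra, Künneth theorem, equivariant or twisted K-theory, or classification. It also does not use the structure of $K^*(G/T)$, $H^*(G;\mathbb Q)$ or $R(G)$.

Besides Atiyah's calculation, two ideas are borrowed. Singhof [Si] used sets of matrices omitting a given eigenvalue to compute the Lusternik–Schnirelmann category of $SU(n)$. Reading off generators from a decomposition of the diagonal is a familiar method in algebraic geometry [Be, ES].

## 2. Standard facts

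We use Bott periodicity and the following facts about the K-theory of a compact Hausdorff space $X$; see [A2, K].

**(K1)** An automorphism $\varphi$ of a vector bundle $E$ has a class $[E,\varphi]\in K^1(X)$. This class is natural, homotopy invariant, and additive under both direct sum and composition. It satisfies $[F\otimes E,1\otimes\varphi]=[F]\,[E,\varphi]$. A map $f\colon X\to U(N)$ is an automorphism of a trivial bundle, and we write $[f]$ for its class.

**(K2)** Say that a class *vanishes on* an open set if it restricts to zero on each compact subset of that set. If open sets $V_0,\dots,V_r$ cover $X$ and $x_j$ vanishes on $V_j$, then $x_0\cdots x_r=0$. Indeed, shrink to a closed cover $\{A_j\}$ and lift $x_j$ to $K^*(X,A_j)$; the product then comes from $K^*(X,X)=0$. In particular, a class on a closed connected manifold that restricts to zero at a point is nilpotent, as one sees from a cover by balls.

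**(K3)** The Chern character $\operatorname{ch}\colon K^*(X)\to H^*(X;\mathbb Q)$ is a natural ring homomorphism, compatible with suspension and periodicity. For a line bundle $L$ we have $\operatorname{ch}L=\exp c_1(L)$. For $f\colon X\to U(1)$, the class $\operatorname{ch}[f]$ is the pullback of a fixed generator of $H^1(U(1);\mathbb Z)$.

Let $T\subset G$ be a maximal torus and $W$ the Weyl group. Let $P=\operatorname{Hom}(T,U(1))\cong H^1(T;\mathbb Z)$, written additively. A weight $\lambda$ is *lower* than $\mu$ if $\mu-\lambda$ is a nonempty sum of positive roots. We use the following facts; see [Ad, Chs. 4–6] and [BtD, Chs. IV–VI].

**(L1)** Every element of $G$ is conjugate into $T$, and $T$ is its own centralizer.

**(L2)** The map $q\colon G/T\times T\to G$, $q(gT,t)=gtg^{-1}$, has degree $\pm|W|$. The Euler characteristic of $G/T$ is $|W|$.

**(L3)** Since $G$ is simply connected, the fundamental weights $\varpi_1,\dots,\varpi_n$ form a basis of $P$. The weights of $\rho_i$ form a $W$-invariant multiset, in which $\varpi_i$ occurs once and all other weights are lower. The reflection in a simple root $\alpha$ permutes the other positive roots and sends $\delta=\varpi_1+\dots+\varpi_n$ to $\delta-\alpha$.

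## 3. The cover and the identity

**Lemma 1.** *There is an open cover $V_0,V_1,\dots,V_n$ of $G$ such that the inclusion $V_0\to G$ and the maps $\rho_i\colon V_i\to U(N_i)$, $1\le i\le n$, are null-homotopic.*

*Proof.* By Kronecker's theorem we can choose $(z_1,\dots,z_n)\in U(1)^n$ generating a dense subgroup. For $1\le i\le n$, put

$$V_i=\{g\in G : z_i\text{ is not an eigenvalue of }\rho_i(g)\}.$$

A branch of the logarithm on $U(1)\setminus\{z_i\}$ gives a null-homotopy $\exp(s\log\rho_i(g))$, $0\le s\le 1$, of $\rho_i$ on $V_i$.

The remaining set $Z=G\setminus(V_1\cup\dots\cup V_n)$ is invariant under conjugation. Let $t\in Z\cap T$. For each $i$ there is a weight $\mu_i$ of $\rho_i$ with $\mu_i(t)=z_i$. Hence the homomorphism

$$\mu=(\mu_1,\dots,\mu_n)\colon T\to U(1)^n$$

maps the closed subgroup $\overline{\langle t\rangle}$ onto $U(1)^n$. Since $T$ is connected of dimension $n$, this has two consequences.

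- The kernel of $\mu$ is finite. There are only finitely many possible $\mu$, so $Z\cap T$ is finite.
- We have $\overline{\langle t\rangle}=T$. By (L1), the centralizer of $t$ is therefore $T$.

Thus $Z$ is a finite disjoint union of conjugacy classes, each the image of an embedding $G/T\to G$, $gT\mapsto gtg^{-1}$. Moving $t$ to the identity along a path in $T$ contracts such a class to the identity within $G$. Take $V_0$ to be a union of disjoint tubular neighbourhoods of these classes. It deformation retracts onto $Z$, so its inclusion in $G$ is null-homotopic. ∎

**Proof of (1).** Define $d\colon G\times G\to G$ by $d(g,h)=g^{-1}h$. The open sets $d^{-1}(V_0),\dots,d^{-1}(V_n)$ cover $G\times G$.

On $d^{-1}(V_0)$, the map $d$ is homotopic to the constant map at the identity. There the second projection $(g,h)\mapsto h=g\,d(g,h)$ is therefore homotopic to the first. So $x\times1-1\times x$ vanishes on $d^{-1}(V_0)$.

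For $i\geq1$ we have $\rho_i(g^{-1}h)=\rho_i(g)^{-1}\rho_i(h)$, so (K1) gives

$$1\times\beta_i-\beta_i\times1=d^*\beta_i .$$

By Lemma 1, this class vanishes on $d^{-1}(V_i)$. Now (K2) gives (1). ∎

## 4. Integration

Orient $G$, and for $b\in K^*(G)$ put $\tau(b)=\langle\operatorname{ch}b,[G]\rangle$. The next lemma is the usual Pontryagin–Thom construction.

**Lemma 2.** *The number $\tau(b)$ is an integer, and there is an additive map $\pi\colon K^*(G\times G)\to K^*(G)$ with $\pi(a\times b)=\tau(b)\,a$ for all $a,b$.*

*Proof.* Since $G$ is parallelizable, it embeds in some $\mathbb R^m$ with trivial normal bundle. A tubular neighbourhood gives an open embedding $G\times\mathbb R^k\subset\mathbb R^m$, which we take to preserve orientation. For compact $X$, use K-theory with compact supports to define

$$\pi_X\colon K^*(X\times G)\cong K_c^*(X\times G\times\mathbb R^k)\longrightarrow K_c^*(X\times\mathbb R^m)\cong K^*(X).$$

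The outer maps are periodicity isomorphisms, and the middle map is extension by zero. All three commute with external multiplication by $K^*(X)$ on the left. So $\pi_X(a\times b)=\pi_{\rm pt}(b)\,a$, where $\pi_{\rm pt}(b)\in K^*({\rm pt})=\mathbb Z$.

For $X$ a point, the same composite in rational cohomology is evaluation on $[G]$. Hence $\pi_{\rm pt}=\tau$ by (K3). Take $\pi=\pi_G$. ∎

**Lemma 3 (Atiyah [A1]).** $\tau(\beta_1\cdots\beta_n)=\pm1$.

*Proof.* For $\mu\in P$, let $L_\mu=G\times_T\mathbb C_\mu$ be the associated line bundle on $G/T$. Write $e^\mu$ for the basis elements of the group ring $\mathbb Z[P]$, and let $c\colon\mathbb Z[P]\to H^*(G/T;\mathbb Q)$ be the ring homomorphism $e^\mu\mapsto\operatorname{ch}L_\mu$.

Over the point $gT$, decompose $\mathbb C^{N_i}$ into the translates by $\rho_i(g)$ of its weight spaces. This splits the trivial bundle as $\bigoplus_\mu L_\mu$, where $\mu$ runs over the weights of $\rho_i$ with multiplicity. The automorphism $\rho_i(gtg^{-1})$ acts on $L_\mu$ as the scalar $\mu(t)$. By (K1) and (K3),

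$$\operatorname{ch}q^*\beta_i=\sum_\mu c(e^\mu)\times\mu,$$

where the last $\mu$ is read in $H^1(T;\mathbb Z)$. Let $\theta=\varpi_1\smile\dots\smile\varpi_n$, a generator of $H^n(T;\mathbb Z)$. Multiplying over $i$ gives

$$\operatorname{ch}q^*(\beta_1\cdots\beta_n)=c(J)\times\theta,\qquad J=\sum_{\mu_1,\dots,\mu_n}\det(\mu_1,\dots,\mu_n)\,e^{\mu_1+\dots+\mu_n}. \tag{2}$$

Here $\mu_i$ runs over the weights of $\rho_i$, and determinants are taken in the basis $\varpi_1,\dots,\varpi_n$.

We claim that $J$ equals the Weyl denominator

$$D=e^\delta\prod_{\alpha>0}(1-e^{-\alpha}).$$

By (L3), each $w\in W$ multiplies both $J$ and $D$ by $\det w$, and both have the form $e^\delta+{}$lower terms. Suppose $J\neq D$. The exponents occurring in $J-D$ form a $W$-invariant set, so one of them, $\lambda$, is dominant. No simple reflection fixes $\lambda$, since otherwise its coefficient would equal its own negative. Hence $\lambda-\delta$ is dominant. But $\delta-\lambda$ is a nonempty sum of positive roots. For a $W$-invariant inner product we get

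$$0\le(\lambda-\delta,\delta-\lambda)=-|\lambda-\delta|^2<0,$$

a contradiction. So $J=D$.

The tangent bundle of $G/T$ is the real bundle underlying $\bigoplus_{\alpha>0}L_\alpha$. The lowest-degree term of $c(D)$ is its Euler class $\prod_{\alpha>0}c_1(L_\alpha)$, and all higher terms vanish for dimension reasons. Evaluating (2) on $[G/T\times T]$ and using (L2), we obtain

$$|W|\,\tau(\beta_1\cdots\beta_n)=\pm\chi(G/T)=\pm|W|.\qquad ∎$$

## 5. Proof of the theorem

For $I\subset\{1,\dots,n\}$, let $I'$ be its complement and let $\beta_I=\prod_{i\in I}\beta_i$, taken in increasing order. Then

$$\prod_{i=1}^n(1\times\beta_i-\beta_i\times1)=\sum_I\pm\,\beta_I\times\beta_{I'}.$$

Substitute this into (1) and apply the map $\pi$ of Lemma 2. For every homogeneous $x\in K^*(G)$ we get

$$
x\,u=\sum_I\pm\,\tau(x\beta_{I'})\,\beta_I,\qquad\text{where}\quad u=\sum_I\pm\,\tau(\beta_{I'})\,\beta_I \tag{3}
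$$

and $u$ does not depend on $x$.

By Lemma 3, the term $I=\emptyset$ of $u$ is $\pm1$. The other terms restrict to zero at a point, because $K^1({\rm pt})=0$, so their sum is nilpotent by (K2). Hence $u$ is a unit.

*The $\beta_I$ span.* The coefficients in (3) are integers, so the $\beta_I$ span $K^*(G)\,u=K^*(G)$ over $\mathbb Z$.

*There is no torsion.* If $x$ is a homogeneous torsion class, every integer $\tau(x\beta_{I'})$ is zero. Then $xu=0$ by (3), so $x=0$.

*The exterior relations hold.* The $\beta_i$ are odd, so they anticommute. In particular $2\beta_i^2=0$, and therefore $\beta_i^2=0$.

*The $\beta_I$ are independent.* Suppose $\sum_I m_I\beta_I=0$ with integers $m_I$ not all zero. Choose $I$ minimal under inclusion with $m_I\ne0$. Multiplying by $\beta_{I'}$ kills every other term and leaves $m_I\,\beta_1\cdots\beta_n=0$. This contradicts Lemma 3.

Thus $\Lambda_{\mathbb Z}(\beta_1,\dots,\beta_n)\to K^*(G)$ is an isomorphism of $\mathbb Z/2$-graded rings. ∎

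## 6. Remarks

1. **Where simple connectivity enters.** Section 3 applies unchanged to any compact connected group of rank $n$ and any $n$ unitary representations. Simple connectivity serves only to supply representations for which Lemma 3 holds.

2. **The Hopf algebra structure.** The theorem applied to $G\times G$ gives $K^*(G\times G)=K^*(G)\otimes K^*(G)$. By (K1), group multiplication pulls $\beta_i$ back to $\beta_i\times1+1\times\beta_i$. So the isomorphism is one of Hopf algebras, with the $\beta_i$ primitive.

3. **Torsion-free fundamental group.** Let $H$ be compact and connected with $\pi_1H$ torsion-free. As a manifold, $H$ is the product of its commutator subgroup and a torus. The commutator subgroup has finite, torsion-free fundamental group, so it is simply connected. Since $K^*(X\times S^1)=K^*(X)\otimes K^*(S^1)$, the ring $K^*(H)$ is again exterior on $\operatorname{rank}H$ odd generators, as in [H1].
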